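# Pinching in a fixed Fock–Goncharov chart: augmented higher Teichmüller spaces inside analytic manifolds with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger described convergence in the augmented Teichmüller space in the shear coordinates of one ideal triangulation, assuming that the pinched curves are already known to become short. We replace this assumption by a necessary and sufficient condition on the coordinates, and prove the resulting criterion for positive representations into every split simple adjoint group. The criterion comes from an embedding of the whole augmented space in a real-analytic manifold with corners. Changes of triangulation and mapping classes extend analytically to this manifold. We also obtain the sharp rate of convergence.

## 1. Introduction

### Setting

Let $S$ be a connected oriented surface of finite type, with at least one puncture and $\chi(S)<0$. Let $\gamma=\gamma_1\cup\dots\cup\gamma_l$ be a multicurve, possibly empty, with arbitrarily oriented components. The surface $S_\gamma=S\smallsetminus\gamma$ has new punctures $\gamma_i^+$ and $\gamma_i^-$, on the right and on the left of $\gamma_i$.

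Let $G$ be the group of real points of a split simple adjoint group of rank $r$, for example $\mathrm{PGL}_{r+1}(\mathbb R)$. Let $\mathfrak h$ be a split Cartan subalgebra, with Killing norm $|\cdot|$ and opposition involution $a^*=-w_0a$.

Write $\mathcal X(S)$ for the Fock–Goncharov space of positive framed representations $\pi_1S\to G$ [FG1]. For a disconnected surface, take the product over the components. Each puncture $P$ gives a function $p_P\colon\mathcal X(S)\to\mathfrak h$, the logarithm of the diagonal part of the monodromy. Put
$$\mathcal T(S)=\{x\in\mathcal X(S): p_P(x)=0\text{ for all }P\},$$
$$\mathcal B_\gamma=\{y\in\mathcal X(S_\gamma):p_{\gamma_i^-}(y)=p_{\gamma_i^+}(y)^*\text{ for all }i\}.$$

The *augmented space* is $\overline{\mathcal T}(S)=\bigsqcup_\gamma\mathcal T(S_\gamma)$, with the following topology. Choose $\gamma$ and an open set $O\subset\prod_\Sigma \mathrm{Hom}(\pi_1\Sigma,G)/G$, where $\Sigma$ runs over the components of $S_\gamma$. The corresponding basic open set consists of the points of $\bigsqcup_{\delta\subset\gamma}\mathcal T(S_\delta)$ whose restriction to $S_\gamma$ lies in $O$. For $G=\mathrm{PGL}_2(\mathbb R)$ this is the usual augmented Teichmüller space [Ab].

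### Previous results

An ideal triangulation $\lambda$ of $S$ induces an ideal triangulation $\lambda_\gamma$ of $S_\gamma$. Roger [R2] showed that $\lambda\mapsto\lambda_\gamma$ gives a homomorphism $\pi_\gamma$ of Ptolemy groupoids. For $G=\mathrm{PGL}_2(\mathbb R)$ he defined a monomial map $\Theta$ from $\lambda$-coordinates to $\lambda_\gamma$-coordinates and proved the following [R1, R2]:

> *If the length of $\gamma$ in $m_t$ tends to $0$, then $m_t\to m_\gamma\in\mathcal T(S_\gamma)$ if and only if $\Theta(m_t)\to m_\gamma$.*

He deduced that $\Theta$ intertwines coordinate changes and mapping classes in the limit. The combinatorial construction was studied further by Bell [Be]. Ishibashi and Kano [IK] studied cutting and its tropical version in rank-one cluster coordinates.

In higher rank, Fock and Goncharov [FG1] introduced a completion generalizing the augmented Teichmüller space; see also Canary [Ca, §9]. Their special completions of cluster varieties [FG2] describe the strata attached to arcs, but not those attached to loops. For $\mathrm{PGL}_3$, Loftin and Zhang [LZ] gave continuous coordinates of Fenchel–Nielsen type, modulo Dehn twists, on Loftin's augmented space, which also allows non-unipotent ends. For $\mathrm{PGL}_n$, Schrader and Shapiro [SS] proved an algebraic cutting theorem using cluster charts that isolate the curve. In these last two works the coordinates are adapted to the curves being cut.

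### New results

Fix any $G$ and any $\lambda$. For every $\gamma$ we define, by the explicit formulas (4) and (5), a map $\Theta\colon\mathcal X(S)\to\mathcal X(S_\gamma)$ and positive functions $u_{ij}$, for $1\le i\le l$ and $1\le j\le r$. For $\mathrm{PGL}_n$ these are Laurent monomials in the Fock–Goncharov coordinates. For $\mathrm{PGL}_2$, $\Theta$ is Roger's map.

**Theorem A (convergence).**

1. The map $(\Theta,u)\colon\mathcal X(S)\to\mathcal B_\gamma\times(0,\infty)^{lr}$ is a real-analytic diffeomorphism.
2. For $x_k\in\mathcal T(S)$ and $y\in\mathcal T(S_\gamma)$,
$$x_k\to y\text{ in }\overline{\mathcal T}(S)\iff \Theta(x_k)\to y\ \text{ and }\ u_{ij}(x_k)\to0\text{ for all }i,j.$$
None of the conditions $u_{ij}\to0$ can be omitted.

**Theorem B (analytic bordification).** The spaces $\mathcal U_\gamma=\mathcal B_\gamma\times[0,\infty)^{lr}$ glue to a Hausdorff real-analytic manifold with corners $\widehat{\mathcal X}_\lambda$ with interior $\mathcal X(S)$. It has the following properties.

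1. A subset of $\mathcal X(S)$ is relatively compact in $\mathcal U_\gamma$ if and only if, for each closed curve $\eta\subset S_\gamma$, the function $T_\eta=\operatorname{tr}\operatorname{Ad}\rho(\eta)$ is bounded on it.
2. The map $\iota\colon\overline{\mathcal T}(S)\to\widehat{\mathcal X}_\lambda$ sending $y\in\mathcal T(S_\gamma)$ to $(y,0)\in\mathcal U_\gamma$ is a homeomorphism onto its image.
3. The change of coordinates from $\lambda$ to any $\lambda'$ extends to a real-analytic diffeomorphism $\widehat{\mathcal X}_\lambda\to\widehat{\mathcal X}_{\lambda'}$. On $\mathcal U_\gamma$ it multiplies each $u_{ij}$ by a positive analytic function. On the corner $\mathcal B_\gamma\times\{0\}$ it is the change of coordinates from $\lambda_\gamma$ to $\lambda'_\gamma$.

Consequently the mapping class group acts real-analytically on $\widehat{\mathcal X}_\lambda$, extending its action on $\overline{\mathcal T}(S)$.

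Thus the Ptolemy groupoid acts by analytic diffeomorphisms, and Roger's homomorphism $\pi_\gamma$ is realized by restriction to a corner. Part 2 also covers convergence from one boundary stratum to another.

For $x\in\mathcal X(S)$, the holonomy of $\gamma_i$ is conjugate to $e^{\ell_i}$ for some $\ell_i\in\mathfrak h$. Put $p_i=p_{\gamma_i^+}\circ\Theta$.

**Theorem C (sharp rates).** There are positive analytic functions $C_{ij}$ on $\mathcal U_\gamma$ such that, for $x\in\mathcal X(S)$ in any compact subset of $\mathcal U_\gamma$,
$$|\ell_i|^2=|p_i|^2+2\sum_jC_{ij}u_{ij}+O(|\ell_i|^4).$$
For each closed curve $\eta\subset S_\gamma$, on the same set,
$$0\le T_\eta(x)-T_\eta(\Theta x)\le \mathrm{const}\cdot\sum_i|\ell_i|^2 .$$
The exponent $2$ cannot be improved.

To my knowledge, Theorem A is new for $r\ge2$. In rank one it sharpens Roger's theorem, and the analytic extension in Theorem B and the estimates in Theorem C go beyond [R1, R2]. Closed surfaces are not treated.

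The proof uses a gauge transformation that makes all holonomies on $S_\gamma$ polynomial in $u$. Our expansion of traces is a higher-rank form of the domino diagrams in [R2]. The leading term in Theorem C has the form of an open Toda Hamiltonian, in keeping with the role of the Toda chain in [SS].

## 2. Positive representations

### 2.1. Facts about $G$

Fix opposite Borel subgroups $B^\pm=HN^\pm$, the flags $F^\pm$ that they fix, simple roots $\alpha_j$, and Chevalley generators $E_j^\pm$. Put $H_{>0}=\exp\mathfrak h$.

Let $N^\pm_{\ge0}$ be the semigroup generated by the $\exp(tE_j^\pm)$ with $t\ge0$. Its elements are the products along a fixed reduced word for $w_0$ with nonnegative parameters. Those with positive parameters form $N^\pm_{>0}$. Put $B^\pm_{\ge0}=H_{>0}N^\pm_{\ge0}$ and $B^\pm_{>0}=H_{>0}N^\pm_{>0}$.

The standard lift $w\in G$ of $w_0$ satisfies $w^2=1$. The map $g\mapsto wg^{-1}w$ exchanges $N^+_{>0}$ with $N^-_{>0}$ and sends $e^a$ to $e^{a^*}$.

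Let $\chi_j^\pm\colon N^\pm\to\mathbb R$ be the character with $\chi_j^\pm(\exp tE_k^\pm)=\delta_{jk}t$. For $A=e^dn$ with $n\in N^\pm$, put $D(A)=d$ and $\chi_j^\pm(A)=\chi_j^\pm(n)$. Since $\chi_j^\pm$ is the sum of the parameters attached to the letter $j$, it is positive on $N^\pm_{>0}$. For the same reason, a subset of $N^\pm_{\ge0}$ on which all $\chi_j^\pm$ are bounded is relatively compact in $N^\pm_{\ge0}$.

We use the following known facts.

**(P1)** [Lu, §§2, 4, 8] The set $N^\pm_{>0}$ is open in $N^\pm$ and is a two-sided ideal in $N^\pm_{\ge0}$. Moreover $N^+_{>0}=N^+_{\ge0}\cap B^-wB^-$ and $N^+_{>0}F^-=N^-_{>0}F^+$.

**(P2)** [Lu, §§2, 5, 8] A product of elements of $B^+_{>0}$ and $B^-_{>0}$ in which both kinds occur is conjugate to an element of $H_{>0}$.

**(P3)** [St] An element of $N^+$ with all $\chi_j^+\ne0$ fixes exactly one complex flag.

**(P4)** (Lusztig; see [Ge]) The adjoint representation has a basis of weight vectors in which all $E_j^\pm$ have nonnegative matrices. For each $j$ this basis contains vectors $\xi,\xi'$, of weights $0$ and $\alpha_j$, with $E_j^+\xi=2\xi'$ and $E_j^-\xi'=\xi$.

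Put $\operatorname{ch}(a)=\operatorname{tr}\operatorname{Ad}e^a=r+\sum_{\beta>0}2\cosh\beta(a)$. Then
$$\operatorname{ch}(a)\ge\dim G+\tfrac12|a|^2,\qquad \operatorname{ch}(a)=\dim G+\tfrac12|a|^2+O(|a|^4)\ \text{ on bounded sets}.\tag{1}$$

**The trace expansion.** Let $A_1,\dots,A_m\in B^+_{\ge0}\cup B^-_{\ge0}$. In the basis (P4), $\operatorname{tr}\operatorname{Ad}(A_1\cdots A_m)$ is a sum of nonnegative terms, indexed by cyclic sequences of basis vectors. Factors in $B^+$ can only preserve or raise the weight, and factors in $B^-$ can only preserve or lower it. We use two kinds of terms.

* The terms in which the weight never changes add up to $\operatorname{ch}(\sum_k D(A_k))$.
* Let $A_k\in B^+_{\ge0}$ and $A_{k'}\in B^-_{\ge0}$, with $k\neq k'$. For each $j$ there is an *excursion term*, which changes from $\xi$ to $\xi'$ at $A_k$, changes back at $A_{k'}$, and makes no other change. It equals $2\chi_j^+(A_k)\chi_j^-(A_{k'})e^{\alpha_j(d)}$, where $d$ is a sum of some of the $D(A_i)$.

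### 2.2. Coordinates

A *frame* is an element of $G$. A frame $g$ is *adapted* to a triple of flags if the triple equals $g(F^+,F^-,nF^-)$ with $n\in N^+_{>0}$. A triple with an adapted frame is *positive*, and its adapted frames form a coset $gH_{>0}$. If $g$ is adapted to $(F_1,F_2,F_3)$, then by (P1) the frame $gnw$ is adapted to $(F_3,F_1,F_2)$. Positive triples modulo $G$ form the analytic manifold $N^+_{>0}/H_{>0}$.

Fix an analytic $G$-equivariant choice of adapted frame, for instance by requiring $\chi_j^+(n)=1$ for all $j$. For the projective linear groups we make instead the usual choice, in which the line of the flag $nF^-$ is spanned by $(1,\dots,1)$.

A *crossing* $\epsilon$ is an edge of $\lambda$ with a transverse direction, and $\bar\epsilon$ is the opposite crossing. A *turn* $c\colon\epsilon\to\epsilon'$ enters a triangle through one side and leaves through another. It is a left turn or a right turn.

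A framed representation is a representation together with an equivariant assignment of flags to the lifted punctures. For a lifted crossing $\epsilon$, let $g_\epsilon^+$ be the chosen frame of the triple (flag on the left, flag on the right, flag ahead). Put $g_\epsilon^-=g^+_{\bar\epsilon}w$. So $g^+_\epsilon$ is attached to the triangle ahead, and $g_\epsilon^-$ to the triangle behind.

We use the following form of the Fock–Goncharov parametrization [FG1]. A framed representation is positive if and only if all these triples are positive and
$$(g_\epsilon^-)^{-1}g_\epsilon^+=e^{z_\epsilon}\quad\text{with }z_\epsilon\in\mathfrak h .$$
This condition is independent of $\lambda$. The classes $\tau$ of the triples and the vectors $z_\epsilon$ give an analytic identification
$$\mathcal X(S)=\mathcal C\times Z_\lambda,\qquad \mathcal C=\prod_{\text{triangles}}N^+_{>0}/H_{>0},\qquad Z_\lambda=\{(z_\epsilon):z_{\bar\epsilon}=z_\epsilon^*\}.$$
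For $x=(\tau,z)$ and $v\in Z_\lambda$, write $x+v=(\tau,z+v)$.

For a turn $c\colon\epsilon\to\epsilon'$, put $M_c=(g^+_\epsilon)^{-1}g^-_{\epsilon'}$ and $d_c=D(M_c)$. These depend only on $\tau$, and do so analytically. The rotation rule above gives $M_c\in B^+_{>0}$ for a left turn. The reversed turn has $M_{\bar c}=wM_c^{-1}w$. Hence $M_c\in B^-_{>0}$ for a right turn, and $d_{\bar c}=d_c^*$.

For $\mathrm{PGL}_n$, the $e^{\alpha_j(z_\epsilon)}$ are the edge coordinates and the $e^{\alpha_j(d_c)}$ are monomials in the triple ratios [FG1, §9]. For $n=2$ we have $d_c=0$.

The *turn graph* has the crossings as vertices and the turns as arrows. Every homotopically nontrivial closed curve is represented by a closed walk $\epsilon_1c_1\cdots\epsilon_mc_m$ in it. Its holonomy is conjugate to
$$e^{z_{\epsilon_1}}M_{c_1}\cdots e^{z_{\epsilon_m}}M_{c_m}.\tag{2}$$
For the loop of left turns around a puncture $P$, this product lies in $B^+_{>0}$, and $p_P=\sum (z_{\epsilon_k}+d_{c_k})$. By (P3), the framing of a point of $\mathcal T(S)$ is determined by its representation.

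### 2.3. Two lemmas on limits

**Lemma 1.** *A sequence in $\mathcal X(S)$ on which every $T_\eta$ is bounded has a convergent subsequence.*

*Proof.* The six crossings into and out of a triangle are linked by its six turns, so the turn graph is connected. Every vertex has two incoming and two outgoing arrows, so the graph is strongly connected.

For each term of the sequence we choose vectors $a_\epsilon\in\mathfrak h$, with no relation imposed between $a_\epsilon$ and $a_{\bar\epsilon}$. Put
$$h_\epsilon=g_\epsilon^-e^{a_\epsilon},\qquad A_c=h_\epsilon^{-1}h_{\epsilon'}\in B^\pm_{>0},\qquad W_\epsilon=h_\epsilon^{-1}h_{\bar\epsilon}\in H_{>0}w .$$
The holonomy of a closed walk is conjugate to the product of its $A_c$. By the trace expansion and (1), the sum of the $D(A_c)$ along each fixed closed walk is bounded.

Choose the $a_\epsilon$ so that $D(A_c)=0$ on a spanning tree directed away from a root. Any fixed walk ending at the root can be closed up through the tree, so its sum is bounded. Comparing such a walk with the same walk preceded by an arrow $c$ shows that every $D(A_c)$ is bounded.

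Any left turn $c$ and right turn $c'$ lie on a common closed walk. The excursion terms therefore bound $\chi_j^+(A_c)\chi_j^-(A_{c'})$. Adding one vector $a$ to all the $a_\epsilon$ preserves $D(A_c)$ and multiplies $\chi_j^\pm(A_c)$ by $e^{\mp\alpha_j(a)}$. So we may arrange that, for every $j$, the maximum of $\chi^+_j(A_c)$ over left turns is $1$. Then all $\chi_j^-(A_{c'})$ are bounded too. After passing to a subsequence, every $A_c$ converges in $B^\pm_{\ge0}$.

Let $c_1$ be the left turn leaving a triangle through $\epsilon$, and $c_2$ the left turn entering it through $\bar\epsilon$. Let $c_3$ be the right turn from the entrance of $c_1$ to the exit of $c_2$. Then
$$A_{c_1}W_\epsilon A_{c_2}=A_{c_3}.\tag{3}$$
Hence $W_\epsilon$ converges in the closed set $H_{>0}w$. In the limit, (3) gives $A_{c_1}\in B^-B^+w=B^-wB^-$. By (P1), the limit of $A_{c_1}$ lies in $B^+_{>0}$. This applies to every left turn.

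The triple ahead of $\epsilon$ is $h_\epsilon(F^+,F^-,A_cF^-)$, where $c$ is the left turn starting at $\epsilon$. So $\tau$ converges in $\mathcal C$, and $k_\epsilon=h_\epsilon^{-1}g_\epsilon^+$ converges in $G$. Finally, $e^{z_\epsilon}=wk_{\bar\epsilon}^{-1}W_\epsilon^{-1}k_\epsilon$ converges in the closed subgroup $H_{>0}$. ∎

**Lemma 2.** *Suppose $\rho_k\to\rho$ and $g_k\rho_kg_k^{-1}\to\rho'$ in $\mathrm{Hom}(\pi_1S,G)$, where $g_k\in G$ and $\rho,\rho'$ represent points of $\mathcal T(S)$. Then these two points are equal.*

*Proof.* Take peripheral elements fixing the three vertices of a lifted triangle. For each of them, choose a complex flag fixed by its image under $\rho_k$. This gives a triple $t_k$. By (P3) and compactness of the flag variety, $t_k$ and $g_kt_k$ converge to the positive triples of $\rho$ and $\rho'$.

The complex triples $g(F^+,F^-,nF^-)$ with all $\chi_j^+(n)\ne0$ form an open set. On this set the conditions $\chi_j^+(n)=1$ determine $g\in G(\mathbb C)$ uniquely, continuously and equivariantly. Applying this to $t_k$ and $g_kt_k$ shows that $g_k$ converges. Its limit is real and conjugates $\rho$ to $\rho'$. ∎

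## 3. Coordinates near a multicurve

### 3.1. Corridors

Put $\gamma$ in minimal position with respect to $\lambda$. It cuts the edges into *segments*, and it meets each triangle in *arcs* going around the corners. These arcs cut the triangle into one *core*, which meets all three sides, and some *strips*, each of which meets two sides. The piece between an ideal vertex and the nearest arc around it counts as a strip. A directed strip determines a turn.

No chain of strips closes up, since $\gamma$ has no peripheral or parallel components. So the segments and strips form *corridors* joining cores. The corridors correspond to the edges of $\mu=\lambda_\gamma$, and the cores to its triangles [R1, R2, Be]. In particular $\mathcal X(S_\gamma)=\mathcal C\times Z_\mu$, with the same $\mathcal C$, and $\dim Z_\mu=\dim Z_\lambda$.

A crossing $f$ of $\mu$ is a directed corridor $\epsilon_1c_1\epsilon_2\cdots c_{m-1}\epsilon_m$. Define $\Theta(\tau,z)=(\tau,(y_f))$ by
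$$y_f=\sum_{k=1}^m z_{\epsilon_k}+\sum_{k=1}^{m-1}d_{c_k}.\tag{4}$$
Then $y_{\bar f}=y_f^*$, as required.

The map $\Theta$ preserves the sum of the $z$'s and $d$'s along any closed curve in $S_\gamma$. In particular it preserves $p_P$ for the punctures of $S$. The right push-off of $\gamma_i$ is the loop of left turns around $\gamma_i^+$ in $\mu$. The reversed left push-off is the loop of left turns around $\gamma_i^-$. Therefore $p_i$ is the sum of the $z$'s and $d$'s along $\gamma_i$, and $\Theta$ takes values in $\mathcal B_\gamma$.

Both push-offs of $\gamma_i$ meet a core. So we can choose an arc $\kappa_i$ of $\gamma_i$ with a core immediately on its right, and an arc $\kappa_i'$ with a core immediately on its left. The first is a left turn and the second is a right turn. Let $\epsilon_1c_1\cdots c_{m-1}\epsilon_m$ be the part of $\gamma_i$ strictly after $\kappa_i$ and before $\kappa_i'$. Define
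$$q_i=\sum_{k=1}^m z_{\epsilon_k}+\sum_{k=1}^{m-1}d_{c_k},\qquad u_{ij}=e^{-\alpha_j(q_i)}.\tag{5}$$

### 3.2. The pinching directions

Let $a=(a_1,\dots,a_l)\in\mathfrak h^l$. Give a directed arc of $\gamma_i$ the *label* $a_i$ if it follows the orientation of $\gamma_i$, and $a_i^*$ otherwise.

For a directed strip $R$, let $b(R)$ be the sum of the labels of the arcs between $R$ and the core of its triangle, directed parallel to $R$. This sum has at least one term. Define
$$\phi_a(R)=\begin{cases}-b(R)&\text{if $R$ turns left,}\\ \phantom{-}b(R)&\text{if $R$ turns right,}\\ \phantom{-}0&\text{if $R$ is a core.}\end{cases}$$
Equivalently, $\phi_a$ vanishes on cores, and increases by the label of a directed arc when one passes from its left to its right.

Let $R^-$ and $R^+$ be the regions behind and ahead of a segment of a crossing $\epsilon$, directed along $\epsilon$. Put
$$s(a)_\epsilon=\phi_a(R^+)-\phi_a(R^-).\tag{6}$$
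This does not depend on the segment, because moving to the next segment changes both terms by the same label. Since $\phi_a(\bar R)=-\phi_a(R)^*$, we obtain a linear map $s\colon\mathfrak h^l\to Z_\lambda$.

Taking the leftmost segment in (6) gives
$$s(a)_\epsilon=L^-_\epsilon-L^+_\epsilon,\tag{7}$$
where $L^-_\epsilon$ (respectively $L^+_\epsilon$) is the total label of the strands through $\epsilon$ that turn left just before (respectively just after) it. In rank one, these are Thurston's shear coordinates of a weighted multicurve.

Now sum (6) along a corridor, and along the right push-off of $\gamma_i$ from $\kappa_i$ to $\kappa_i'$. The second path starts in a core and ends in a strip with $\phi_a=a_i$. Both sums telescope, giving
$$\Theta(x+s(a))=\Theta(x),\qquad q(x+s(a))=q(x)+a.\tag{8}$$
In particular $s$ is injective.

**Proof of Theorem A(1).** For fixed $\tau$, the map $\Theta$ is affine. Its linear part $\Theta_0\colon Z_\lambda\to Z_\mu$ does not depend on $\tau$.

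We first show that $\ker\Theta_0=\operatorname{im}s$. One inclusion is (8). For the other, let $\Theta_0z=0$. Put $\phi=0$ on cores. For a directed strip $R$, let $\phi(R)$ be the sum of the $z_\epsilon$ preceding $R$ in its directed corridor. Because all corridor sums vanish, we have $\phi(\bar R)=-\phi(R)^*$, and $z_\epsilon=\phi(R^+)-\phi(R^-)$ for every segment of every $\epsilon$.

Compare the two segments adjacent to a point of $\gamma_i\cap\lambda$. This shows that the jump of $\phi$ across $\gamma_i$, from left to right, is the same on consecutive arcs. Call it $a_i$. The jump for the reversed direction is $a_i^*$. Hence $\phi=\phi_a$ and $z=s(a)$.

It follows that $\operatorname{im}\Theta_0$ has codimension $lr$.

For fixed $\tau$, the set $\mathcal B_\gamma$ is defined by $lr$ affine equations. We claim that their linear parts are independent. A relation among them assigns a linear form $m_P$ on $\mathfrak h$ to each puncture of $S_\gamma$, with $m_P=0$ at the punctures of $S$ and $m_{\gamma_i^-}=-m_{\gamma_i^+}\circ *$. The variable of an edge of $\mu$ with ends $P,Q$ gives $m_P+m_Q\circ *=0$. So the vanishing of $m_P$ propagates along edges of $\mu$ and across $\gamma$. Since $S$ is connected and has a puncture, all $m_P$ vanish.

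Thus $\mathcal B_\gamma$ is an analytic affine subbundle of $\mathcal C\times Z_\mu$ of codimension $lr$. The map $\Theta$ is onto $\mathcal B_\gamma$, and its fibres are the translates of $\operatorname{im}s$. By (8), the map $(\Theta,q)\colon\mathcal X(S)\to\mathcal B_\gamma\times\mathfrak h^l$ is an isomorphism of analytic affine bundles over $\mathcal C$. ∎

## 4. Holonomy on the cut surface

Regard $\mathcal X(S)$ as the interior of $\mathcal U_\gamma$, with coordinates $(y,u)$. Call a function on $\mathcal X(S)$ *regular* if it extends analytically to $\mathcal U_\gamma$, with the same target manifold. Write
$$x=x^0+s(a),\qquad a=q(x).$$
Then $x^0=(\tau,z^0)$ is an analytic function of $y$ alone. If $b$ is a nonempty sum of labels, then each $e^{-\alpha_j(b)}$ is a nonconstant monomial in $u$ with nonnegative exponents, because $*$ permutes the simple roots.

**Proposition 3.**

1. *Let $\Sigma$ be a component of $S_\gamma$ and $\tilde\Sigma$ a lift of it. Consider the lifted triangles whose cores lie in $\tilde\Sigma$, and normalize one of their frames to be $1$. Then the frames and flags of all these triangles, and the representation $\rho|_{\pi_1\Sigma}$, are regular. At $(y,0)$ they are the frames, flags and representation of $y$.*
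2. *For each closed curve $\eta\subset S_\gamma$, the function $T_\eta$ is a polynomial in $u$. Its coefficients are nonnegative analytic functions of $y$, and its constant term is $T_\eta(y)$.*
3. *There are polynomials $C_{ij}$ of the same kind, with strictly positive constant terms, such that*
$$T_{\gamma_i}=\operatorname{ch}(p_i)+\sum_jC_{ij}u_{ij}.\tag{9}$$

*Proof.* Let $f$ be a corridor with strips $R_1,\dots,R_{m-1}$. By (6), the transport along $f$ is
$$K_f=e^{z_{\epsilon_1}}M_{c_1}\cdots M_{c_{m-1}}e^{z_{\epsilon_m}}
=e^{z^0_{\epsilon_1}}M[R_1]\,e^{z^0_{\epsilon_2}}\cdots M[R_{m-1}]\,e^{z^0_{\epsilon_m}},\tag{10}$$
where $M[R]=e^{\phi_a(R)}M_ce^{-\phi_a(R)}$ and $c$ is the turn of $R$.

For a left turn, an entry of $\operatorname{Ad}M_c$ raises the weight by a nonnegative integer combination $\beta$ of simple roots. For a right turn it lowers the weight by such a $\beta$. In both cases, by the choice of sign in $\phi_a$, passing to $M[R]$ multiplies this entry by $e^{-\beta(b(R))}$. This factor is a monomial in $u$, and is nonconstant unless $\beta=0$.

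So $M[R]$ is regular and equals $e^{d_c}$ at $u=0$. By (4) and (8), $K_f$ is regular and equals $e^{y_f}$ at $u=0$.

Every frame or holonomy in part 1 is a word in $w$, the $K_f$, and the matrices $M_c$ of turns in cores. Replacing each $K_f$ by $e^{y_f}$ gives the corresponding word for $y$. This proves part 1. Part 2 follows from (2), (10) and the trace expansion.

For part 3, expand the trace along the right push-off of $\gamma_i$. The terms of constant weight give $\operatorname{ch}(p_i)$.

Any other term lowers the weight at some right turn. There the push-off lies in a strip $R$ separated from the core by the adjacent arc of $\gamma_i$, so $b(R)$ includes the label $a_i$. The term is therefore divisible by some $u_{ij}$. Assign it to one such $j$. This defines the $C_{ij}$.

Next to $\kappa_i$, the push-off turns left in a core. Next to $\kappa_i'$, it turns right in a strip with $b(R)=a_i$. The $j$-th excursion term between these two turns is exactly $u_{ij}$ times a positive function of $y$. So $C_{ij}$ has a positive constant term. ∎

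**Corollary 4.** *A subset of $\mathcal U_\gamma$ is relatively compact if and only if each $T_\eta$, for $\eta\subset S_\gamma$, is bounded on it.*

*Proof.* These functions are continuous on $\mathcal U_\gamma$, which gives one direction. Conversely, suppose they are bounded. We have $T_\eta(y)\le T_\eta(y,u)$. By Lemma 1, applied to the components of $S_\gamma$, the point $y$ stays in a compact subset of the closed set $\mathcal B_\gamma$. The $C_{ij}$ are then bounded below by a positive constant, and (9) bounds $u$. ∎

This proves Theorem B(1).

**Proof of Theorem C.** The curve $\gamma_i$ makes both left and right turns, so $\ell_i$ exists by (P2). Equation (9) becomes
$$\operatorname{ch}(\ell_i)=\operatorname{ch}(p_i)+\sum_jC_{ij}u_{ij}.$$
On a compact subset of $\mathcal U_\gamma$, the vectors $\ell_i$ and $p_i$ are bounded, and the $C_{ij}$ lie between positive constants. By (1), $|\ell_i|^2$ is comparable to $|p_i|^2+\sum_ju_{ij}$. Applying (1) again gives the first assertion.

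By Proposition 3(2), the difference $T_\eta(x)-T_\eta(\Theta x)$ is nonnegative and is $O(\sum u_{ij})$. This gives the second assertion.

For sharpness, fix $y\in\mathcal T(S_\gamma)$ and let all $u_{ij}=t\to0$. For $\eta=\gamma_1$, both the difference and $\sum|\ell_i|^2$ are comparable to $t$. ∎

## 5. The bordification and the augmented space

### 5.1. Gluing the charts

Let $\sigma_\gamma=s(\{a:\alpha_j(a_i)\ge0\text{ for all }i,j\})\subset Z_\lambda$. This is a simplicial cone. Its preferred generators are obtained by labelling one component with a fundamental coweight and the others with $0$. The set of generators does not depend on the orientations. By (7), $\sigma_\delta$ is a face of $\sigma_\gamma$ whenever $\delta\subset\gamma$.

**Lemma 5.** *For any multicurves $\gamma$ and $\delta$, the intersection $\sigma_\gamma\cap\sigma_\delta$ is the cone of the multicurve formed by their common components.*

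*Proof.* The form $\psi=\sum_j\alpha_j$ is $*$-invariant and is positive on nonzero dominant vectors. Given $s(a)\in\sigma_\gamma$, consider the weighted multicurve $\sum\psi(a_i)\gamma_i$ and its total weight at each corner of $\lambda$.

By (7), the numbers $\psi(s(a)_\epsilon)$ are the differences of consecutive corner weights around the punctures. At each puncture some corner has weight $0$, since no component is peripheral. So the vector $s(a)$ determines all corner weights. These normal coordinates determine the weighted multicurve. If $s(a)$ also lies in $\sigma_\delta$, every $\gamma_i$ with $a_i\neq0$ is therefore a component of $\delta$. ∎

Thus the cones $\sigma_\gamma$ and their faces form a countable fan. We apply the usual construction of the nonnegative part of a toric variety [Fu], which we recall because this fan need not be locally finite.

For a cone $\sigma$ with generators $v_1,\dots,v_m$, put $Z_\sigma=\bigsqcup_\kappa Z_\lambda/\operatorname{span}\kappa$, where $\kappa$ runs over the faces of $\sigma$. Choose a complement $V$ to $\operatorname{span}\sigma$. The map $(v,t)\mapsto v-\sum(\log t_k)v_k$ extends to a bijection $V\times[0,\infty)^m\to Z_\sigma$, where $t_k=0$ means that we take the quotient by $v_k$.

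Changing $V$ multiplies each $t_k$ by the exponential of a linear form in $v$. So $Z_\sigma$ is an analytic manifold with corners, and $Z_\kappa$ is an open submanifold for each face $\kappa$. Glue the $Z_\sigma$ along these open sets to obtain $\widehat Z$.

The space $\widehat Z$ is Hausdorff. Otherwise some sequence in the dense open set $Z_\lambda$ would have distinct limits, in $Z_\sigma$ and $Z_{\sigma'}$. Choose a linear form that is nonnegative on $\sigma$, nonpositive on $\sigma'$, and vanishes on each exactly along $\sigma\cap\sigma'$. Along the sequence it is bounded below, by convergence in $Z_\sigma$, and bounded above, by convergence in $Z_{\sigma'}$. This forces both limits to lie in $Z_{\sigma\cap\sigma'}$, which is Hausdorff, a contradiction.

Put $\widehat{\mathcal X}_\lambda=\mathcal C\times\widehat Z$. For $\sigma_\gamma$, take $V$ to be the kernel of the linear part of $q$. The coordinates $t$ then agree with the $u_{ij}$ up to positive analytic functions of $\tau$. So $\mathcal C\times Z_{\sigma_\gamma}=\mathcal U_\gamma$, and these open sets cover $\widehat{\mathcal X}_\lambda$.

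### 5.2. Proof of Theorems B(2) and A(2)

Distinct multicurves have distinct cones, so $\iota$ is injective. By Lemma 5,
$$\iota^{-1}(\mathcal U_\gamma)=\bigsqcup_{\delta\subset\gamma}\mathcal T(S_\delta).$$

By Proposition 3(1), restriction of representations to $S_\gamma$ extends continuously to $\mathcal U_\gamma$. For $\delta\subset\gamma$ and $y'\in\mathcal T(S_\delta)$, its value at $\iota(y')$ is the restriction of $y'$ to $S_\gamma$. To see this, approach $\iota(y')$ from the interior and apply Proposition 3(1) to $\delta$. It follows that $\iota^{-1}$ is continuous on the image of $\iota$.

For the continuity of $\iota$ it suffices to consider sequences, since $\overline{\mathcal T}(S)$ is first countable. Let $y_k\to y\in\mathcal T(S_\gamma)$. Eventually $\iota(y_k)\in\mathcal U_\gamma$, and $T_\eta(\iota(y_k))\to T_\eta(y)$ for each $\eta\subset S_\gamma$. By Corollary 4, the sequence $\iota(y_k)$ is relatively compact in $\mathcal U_\gamma$. Let $(y',u')$ be the limit of a subsequence.

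The holonomy of $\gamma_i$ in $y$ is unipotent, so $T_{\gamma_i}(y',u')=\dim G$. By (1) and (9), $u'=0$ and $p_{\gamma_i^\pm}(y')=0$. At the punctures of $S$ we have $p_P(y')=0$ by continuity. Hence $y'\in\mathcal T(S_\gamma)$.

Along the subsequence, on each component of $S_\gamma$, the restrictions of $y_k$ converge to $y'$ after conjugation, by Proposition 3(1). They also converge to $y$ after conjugation, by hypothesis. Lemma 2 gives $y'=y$. So $\iota(y_k)\to(y,0)$, which proves Theorem B(2).

The criterion in Theorem A(2) is this statement read in the chart $\mathcal U_\gamma$. If $y\in\mathcal T(S_\gamma)$, then every point $(y,u)$ with all $u_{ij}>0$ lies in $\mathcal T(S)$. So we may hold any one $u_{ij}$ fixed while the others tend to $0$, and no condition can be omitted. ∎

Roger's theorem follows, now for every $G$. Indeed, if $\Theta(x_k)\to y$ and all $\ell_i\to0$, then (9) forces $u\to0$.

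## 6. Changes of triangulation

We prove Theorem B(3). Any two ideal triangulations are related by flips, so suppose $\lambda'$ is obtained from $\lambda$ by one flip. Primes denote the objects attached to $\lambda'$. Regularity always refers to the chart $\mathcal U_\gamma$ of $\lambda$.

**Claim.** *The $\lambda'$-coordinates of $x=x^0+s(a)$ have the form $(\tau',\zeta+s'(a))$, where $\tau'$ and $\zeta$ are regular.*

*Proof.* Work in a lifted quadrilateral, and let $\epsilon$ be a crossing of the old diagonal. Number the vertices $1$ (left), $2$ (ahead), $3$ (right) and $4$ (behind). The old triangles are $134$ and $123$. The new ones are $124$ and $234$.

Call a strand of $\gamma$ a *through strand* if it joins opposite sides. Since $\gamma$ is embedded, all through strands join the same pair of sides. Suppose first that they run from side $14$ to side $23$. Let $h$ be the sum of their labels in this direction, with $h=0$ if there are none. Cross the edges $14$, $24$ and $23$ in this same direction.

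*Step 1: the change in $s$.* We use (7). Strands going around a corner of the quadrilateral contribute nothing to either diagonal, and their contributions to the sides do not change. A through strand turns left and then right before the flip, and right and then left after it. Hence $s(a)_\epsilon=h$, and:

* the new diagonal has $s'(a)=-h$;
* each of the sides $14$ and $23$ gains $h$;
* the sides $12$ and $34$ gain nothing.

If two sides are identified in $S$, their contributions add. The same holds for the changes of frames below, so it suffices to treat each side separately.

*Step 2: the new triangles.* Normalize $g_\epsilon^-=1$. The flags of $x$ are
$$F_1=F^+,\qquad F_3=F^-,\qquad F_2=e^hn_+F^-=e^hn_-F^+,\qquad F_4=m_+^{-1}F^-=m_-^{-1}F^+ .$$
Here $n_\pm,m_\pm\in N^\pm_{>0}$ depend analytically on $x^0$, hence on $y$. The elements
$$\tilde m=e^{-h}m_+e^h,\qquad \tilde n=e^hn_-e^{-h}$$
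are regular, since the $e^{-\alpha_j(h)}$ are monomials in $u$. They take values in $N^+_{\ge0}$ and $N^-_{\ge0}$ on all of $\mathcal U_\gamma$. We have
$$e^{-h}(F_1,F_4,F_2)=\tilde m^{-1}(F^+,F^-,\tilde m\,n_+F^-),$$
$$(F_4,F_3,F_2)=m_-^{-1}(F^+,F^-,m_-\tilde n\,F^+).$$
By (P1), both right-hand sides are positive triples on all of $\mathcal U_\gamma$, including its boundary. Hence $\tau'$ is regular. Moreover, the frames of $134$ and $234$ are regular, and the frames of $123$ and $124$ are $e^h$ times regular frames.

*Step 3: the edges.* On each side of the quadrilateral, the old and new frames differ by an element of $H$. The group $H$ is the product of $H_{>0}$ and a finite group, and only the $H_{>0}$-component affects the edge coordinate. Below, $k$ and $k'$ denote regular frames.

On sides $12$ and $34$, the old and new frames differ by a regular element.

On side $14$, the old frame $g^+$ is $k$ and the new one is $e^hk'$. Both $k$ and $k'$ lie in $B^+$, since the left flag is $F^+$. Thus $e^z$ is multiplied by $k^{-1}e^hk'\in H$. Projecting from $B^+$ to $H$ shows that $z$ gains $h$ plus a regular function.

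On side $23$, the old frame $g^-$ is $e^hk$ and the new one is $k'$, with $k,k'\in B^-$. Thus $e^z$ is multiplied by $k'^{-1}e^hk$. Again $z$ gains $h$ plus a regular function.

On the new diagonal the left flag is $F_2$. Its two frames are therefore $g^-=e^hn_-k$ and $g^+=\tilde nk'$, with $k,k'\in B^+$. Hence
$$e^{z'}=k^{-1}n_-^{-1}e^{-h}\tilde n\,k'=k^{-1}e^{-h}k'.$$
So $z'$ is $-h$ plus a regular function.

These changes agree with Step 1 up to regular functions, which proves the claim in this case.

If the through strands run from $34$ to $12$, the same computation applies after exchanging the vertices $1$ and $3$, exchanging $B^+$ with $B^-$, and replacing $h$ by $-h$. The regular elements in Step 2 are then $e^hm_-e^{-h}$ and $e^{-h}n_+e^h$. ∎

By the claim and (8),
$$\Theta'(x)=\Theta'(\tau',\zeta),\qquad q'(x)=q(x)+q'(\tau',\zeta).$$
So $\Theta'$ is regular, and $u'_{ij}/u_{ij}$ extends to a positive analytic function on $\mathcal U_\gamma$. The coordinate change therefore extends to an analytic map $\mathcal U_\gamma\to\mathcal U_\gamma'$.

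The inverse flip extends in the same way. By density of the interior, the two extensions are mutually inverse, and the extensions for different $\gamma$ agree on overlaps. This gives an analytic diffeomorphism $\widehat{\mathcal X}_\lambda\to\widehat{\mathcal X}_{\lambda'}$.

It remains to identify the map on the corner. Let $x\to(y,0)$, and let $(y',0)$ be its limit in $\mathcal U'_\gamma$. By Proposition 3(1), $y$ and $y'$ are given by the limiting holonomies and flags for $\lambda$ and for $\lambda'$. There are two cases, as in [R2].

* *There are no through strands.* The old diagonal contains a segment joining the two cores, and $\lambda'_\gamma$ is the flip of $\lambda_\gamma$ at that edge. The new triangles use the same four limiting flags as the old ones.
* *There are through strands.* Then $\lambda'_\gamma=\lambda_\gamma$. The cores of $234$ and $124$ give the same triangles of $\lambda_\gamma$ as the cores of $134$ and $123$, respectively. At $u=0$ we have $\tilde m=\tilde n=1$. So $F_2$ tends to $F_1$ as seen from $134$, and $F_4$ tends to $F_3$ as seen from $123$. Corresponding triangles therefore have the same limiting flags.

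In both cases the normalizing frames for $\lambda$ and $\lambda'$ differ by a convergent element of $G$, and $y$ and $y'$ are the same framed representation. This proves Theorem B(3).

Finally, a mapping class $\varphi$ identifies $\widehat{\mathcal X}_\lambda$ with $\widehat{\mathcal X}_{\varphi(\lambda)}$ by relabelling. Composing with the change of triangulation gives an analytic diffeomorphism of $\widehat{\mathcal X}_\lambda$. These diffeomorphisms form an action, because they do so on the dense interior. The description on the corners shows that $\iota$ is equivariant. This completes the proof of Theorem B. ∎

## 7. Example

Let $G=\mathrm{PGL}_2(\mathbb R)$ and let $S$ be the once-punctured torus. Its shear coordinates $X,Y,Z$ satisfy $XYZ=1$ on $\mathcal T(S)$. Let $\gamma$ miss the edge $Y$, and cross the edge $X$ after a left turn and before a right turn. Then $\Theta=(Y,XZ,XZ)$ and $u=1/X$. The hyperbolic length $\ell$ of $\gamma$ satisfies
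$$2\cosh(\ell/2)=\sqrt{XZ}+\frac1{\sqrt{XZ}}+\sqrt{XZ}\;u .$$
A sequence in $\mathcal T(S)$ converges to the surface pinched along $\gamma$ exactly when $XZ\to1$ and $X\to\infty$. In that case $\ell^2\sim(\log XZ)^2+4/X$.
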